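# Monotonicity of the spectral gap of the Ising Glauber dynamics in the phase coexistence region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres conjectured that the spectral gap of the Glauber dynamics of a zero-field Ising ferromagnet decreases when the couplings increase. We prove monotonicity in the temperature throughout the ordered phase of large tori and boxes of $\mathbb Z^d$, $d\ge2$, and of random regular graphs. For each $\beta_1>\beta_c$, the gap is strictly decreasing on the whole half-line $[\beta_1,\infty)$ once the graph is large. For $d\ge 3$ and for random regular graphs, it also decreases strictly when any edge is added. The proof rests on a rearrangement inequality, valid on every graph, which bounds the derivative of the gap.

## 1. Introduction

The order of magnitude of the relaxation time of the Ising model is known in many regimes. Much less is known about its dependence on the parameters. Peres conjectured that, on every finite graph and without external field, it increases with each coupling [Na, Conjecture 2]. Two special cases appear among the open problems of [LP]: is the gap monotone in the temperature, and is it monotone under the addition of edges?

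The first main result of this article answers the first question in the ordered phase of large tori, boxes and random regular graphs. The second main result answers the second question in the same regime, except in dimension two. Both follow from a criterion which involves only equilibrium and geometric properties of the graph. We do not prove the conjecture for all graphs, and we obtain no monotonicity for $\beta\le\beta_c$.

The difficulty is that the gap $\lambda$ is exponentially small in this regime. Asymptotics for $\log\lambda$, such as those of [CGMS], do not determine the sign of its derivative. That sign depends on the second eigenfunction at the bottleneck between the two phases.

Our argument does not locate the bottleneck. We take two independent copies of the system and flip two clusters in both copies, which produces four equally likely configurations. Sorting the values of the eigenfunction on these configurations yields a test function for the eigenvalue equation. The outcome, which is the third main result, bounds the derivative of the gap by a negative term plus an error. The error is small unless *each* of the two flips changes the eigenfunction appreciably, and this is very unlikely when there are only two phases.

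We end with some remarks on earlier work. Nacu [Na] proved the conjecture for cycles, and Kargin [Ka] proved monotonicity in the temperature for complete graphs. Both proofs reduce the generator to a matrix whose size is linear in the number of vertices. Shirai [Sh] showed that the magnetization at a fixed time need not be monotone in the couplings. Work on mixing within a phase, such as [GS, GaS], concerns much shorter time scales. The two-replica clusters used below go back to Ginibre's duplication [Gi] and to Chayes, Machta and Redner [CMR]; see [EHL] for a general account.

Sections 2 and 3 contain the model and the statements. In Section 4 we prove the rearrangement inequality, and in Section 5 we estimate its main term. Section 6 shows that the eigenfunction is carried by two wells. In Section 7 we bound the error and prove the criterion, whose hypotheses are checked in Section 8.

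## 2. The model

**2.1. The dynamics.** Let $G=(V,E)$ be a connected graph with $n$ vertices. To treat both questions at once, fix two distinct vertices $u_*,v_*$ and join them by an extra edge $e_*$. Let $\Delta$ bound the degrees of the enlarged graph. Set $J_e=\beta$ for $e\in E$ and $J_{e_*}=t\in[0,\beta]$, and let
$$\mu(\sigma)=\mu_{\beta,t}(\sigma)\;\propto\;\exp\Big\{\sum_{e=xy}J_e\,\sigma_x\sigma_y\Big\},\qquad \sigma\in\{-1,1\}^V .$$
The Ising model on $G$ corresponds to $t=0$.

Write $M(\sigma)=\sum_x\sigma_x$. Denote by $\sigma^S$ the configuration flipped on $S$, and by $\sigma^{z,\pm}$ the configuration whose spin at $z$ is set to $\pm1$. Let $\Pi_z$ be the conditional expectation given the spins off $z$, and put
$$D_z=1-\Pi_z,\qquad \nabla_zF(\sigma)=F(\sigma^{z,+})-F(\sigma^{z,-}).$$
The heat-bath Glauber dynamics has generator $-\sum_zD_z$. Its spectral gap $\lambda=\lambda(\beta,t)$ is continuous in the parameters. The gap of the discrete-time chain is $\lambda/n$.

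All single-site conditional probabilities are at least $\theta=(1+e^{2\beta\Delta})^{-1}$. Hence
$$\theta\,|\nabla_zF|\le|D_zF|\le|\nabla_zF| .\tag{2.1}$$

Each $\Pi_z$ preserves increasing functions, and $\lambda$ has an increasing eigenfunction [Na, Lemma 3]. Its odd part is again a nonzero increasing eigenfunction. Throughout the article, $f$ is therefore an **odd, increasing** function such that
$$\sum_zD_zf=\lambda f,\qquad\mu(f^2)=1.\tag{2.2}$$
Set $\Gamma=\sum_z(D_zf)^2$, so that $\mu(\Gamma)=\lambda$.

**2.2. The hypotheses.** The following quantities refer to $t=0$. Let $\langle\sigma_x\rangle^+_R$ be the magnetization at $x$ when all spins at distance greater than $R$ from $x$ are fixed to $+1$. Let $m_R(G,\beta)$ be its average over $x$. This average decreases with $R$ and increases with $\beta$.

Let $\phi_\beta$ be the random-cluster measure on $G$ with $q=2$ and $p=1-e^{-2\beta}$, and let $\mathcal C$ be the size of the largest cluster. We use the Edwards–Sokal coupling, the FKG inequality and the usual comparison inequalities without further comment [Gr].

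Consider a sequence of graphs $G_n$ with $n\to\infty$ and fixed $\Delta$, and a scale $B=B_n\le n$ with $B/\log n\to\infty$.

**(H1)** The limit $m(\beta)=\lim_R\lim_nm_R(G_n,\beta)$ exists for all $\beta>0$. For some $\beta_c\in[0,\infty)$ it is positive and continuous on $(\beta_c,\infty)$, and it tends to $1$ as $\beta\to\infty$.

**(H2)** For each $\beta>\beta_c$ and $\alpha>0$ there is $c>0$ such that $\phi_\beta\big(\mathcal C<(m(\beta)-\alpha)n\big)\le e^{-cB}$ for large $n$.

**(H3)** For each $\eta>0$ there is $\varepsilon>0$ with the following property. For large $n$ there is a family $\mathfrak U$ of at most $e^{\eta B}$ sets of edges, each of size at most $\eta B$. Every $S\subset V$ with $|S|\le\varepsilon n$ can be ordered so that, for each initial segment $S'$, the edges between $S'$ and $S\setminus S'$ lie in a single member of $\mathfrak U$.

## 3. Main results

**Theorem 3.1.** *Assume (H1)–(H3) and fix $\beta_1>\beta_c$. For all large $n$:*

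1. *(Temperature) The function $\beta\mapsto\lambda(\beta,0)$ is strictly decreasing on $[\beta_1,\infty)$.*
2. *(Addition of an edge) If also $\operatorname{diam}(G_n)\log n=o(B)$, then $t\mapsto\lambda(\beta,t)$ is strictly decreasing on $[0,\beta]$, for every $\beta\ge\beta_1$ and every choice of $e_*$.*

**Theorem 3.2.** *Let $G_n$ be the torus $(\mathbb Z/L\mathbb Z)^d$, or the box $\{1,\dots,L\}^d$ with free boundary condition, and let $\beta_c$ be the critical point of $\mathbb Z^d$. Conclusion (1) holds for all $d\ge2$, and conclusion (2) for all $d\ge3$.*

We call $(G_n)$ an *expander sequence* if, for some $\gamma>0$, every $S$ with $|S|\le n/2$ has at least $\gamma|S|$ boundary edges. If $G_n$ converges locally, the limit $m$ exists, and we set $\beta_c=\inf\{\beta:m(\beta)>0\}$.

**Theorem 3.3.** *Both conclusions hold for every locally convergent expander sequence of bounded degree for which $m$ is continuous on $(\beta_c,\infty)$. In particular, if $k\ge3$ and $(k-1)\tanh\beta_1>1$, they hold for the uniform random $k$-regular graph with probability tending to one.*

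## 4. A rearrangement inequality

This section applies to any finite zero-field ferromagnet with degrees at most $\Delta$ and couplings at most $\beta$. For $u\ne v$, let
$$T_{uv}=\operatorname{Cov}_\mu\big(\sigma_u\sigma_v,\ \lambda f^2-\Gamma\big).$$

**Lemma 4.1.** *The upper right derivative of $\lambda$ in $\beta$ is at most $-\sum_{uv\in E}T_{uv}$. The one in $t$ is at most $-T_{u_*v_*}$.*

*Proof.* Let $\mu'$ be the measure with other couplings, and $\lambda'$ its gap. Since $f$ is odd, $\mu'(f)=0$. Since $\Pi_zf$ does not depend on $\sigma_z$, the mean conditional variance of $f$ at $z$ under $\mu'$ is at most $\mu'((f-\Pi_zf)^2)$. Thus $\lambda'\le\mu'(\Gamma)/\mu'(f^2)$, with equality when $\mu'=\mu$. Differentiate the right-hand side. ∎

**4.1. Two replicas.** Under $\mathbb P$, let $\sigma,\tau,\xi$ be independent. The configurations $\sigma,\tau$ have law $\mu$, and $\xi$ contains each edge $e$ independently with probability $1-e^{-4J_e}$. Let $\omega$ be the set of edges $xy\in\xi$ such that $(\sigma_x,\tau_x)=(\sigma_y,\tau_y)$, and let $C_x$ be the $\omega$-cluster of $x$.

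Call $\sigma_x\tau_x$ the *type* of $x$. For every triple in which $(\sigma,\tau)$ is constant on the clusters of $\omega$,
$$\mathbb P(\sigma,\tau,\omega)\;\propto\prod_{e\text{ joins equal types}}e^{-2J_e}\ \prod_{e\in\omega}(e^{4J_e}-1).\tag{4.1}$$
Flipping both $\sigma$ and $\tau$ on a cluster preserves the types, and therefore the probability.

Fix $u\ne v$. Let $\mathcal A$ be the event that $u$ and $v$ have different types. It is the union of
$$\mathcal A_==\{\sigma_u=\sigma_v,\ \tau_u\ne\tau_v\},\qquad\mathcal A_{\ne}=\{\sigma_u\ne\sigma_v,\ \tau_u=\tau_v\}.$$
For a function $F$ of the spins, define
$$F^\sharp=\begin{cases}\max\{F(\sigma^{C_u}),F(\sigma^{C_v})\}&\text{on }\mathcal A_=\cap\{\sigma_u=1\},\\ \min\{F(\sigma^{C_u}),F(\sigma^{C_v})\}&\text{on }\mathcal A_=\cap\{\sigma_u=-1\},\\ F(\sigma)&\text{off }\mathcal A_=.\end{cases}$$
Inside $\mathbb E$, a function without argument is evaluated at $\sigma$. Let $\psi=\psi_{uv}=f-f^\sharp$. As $f$ is increasing,
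$$|\psi|=\mathbf 1_{\mathcal A_=}\min_{x\in\{u,v\}}\big|f(\sigma)-f(\sigma^{C_x})\big|.\tag{4.2}$$

**Proposition 4.2.** *Let $a_{uv}=\mu\big(\min\{\nabla_uf,\nabla_vf\}^2;\ \sigma_u=\sigma_v\big)$. Then*
$$T_{uv}\ \ge\ 2\theta^5a_{uv}-2\lambda\,\mathbb E[\psi_{uv}^2].$$

**4.2. Proofs.** We need two properties of the rearrangement.

**Assertion 4.A.** *For all functions $F,F'$,*
$$\mathbb E[(F^\sharp)^2;\mathcal A_=]=\mathbb E[F^2;\mathcal A_\ne],\qquad\mathbb E[(F^\sharp-F'^\sharp)^2;\mathcal A_=]\le\mathbb E[(F-F')^2;\mathcal A_\ne].$$

*Proof.* On $\mathcal A$ the clusters $C_u$ and $C_v$ are distinct. Their flips split $\mathcal A$ into classes of four equally likely triples, labelled by $(\sigma_u,\sigma_v)$. In a class, the values of $F^\sharp$ at $(+,+)$ and $(-,-)$ are the maximum and the minimum of the values of $F$ at $(+,-)$ and $(-,+)$. This gives the identity. The inequality holds because sorting the coordinates is a contraction of $\mathbb R^2$. ∎

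**Assertion 4.B.** *Let $g$ be increasing and independent of $\sigma_z$. For fixed $(\tau,\xi)$, the function $g^\sharp$ is non-increasing in $\sigma_z$.*

*Proof.* We may assume $\tau_u\ne\tau_v$.

Let $z\notin\{u,v\}$. There is nothing to prove if $\sigma_u\ne\sigma_v$. If $\sigma_u=\sigma_v=1$, then $C_u$ consists of the vertices joined to $u$ by a $\xi$-path on which $\sigma=1$ and $\tau=\tau_u$. Raising $\sigma_z$ can only enlarge this set, and $\sigma^{C_u}$ equals $-1$ on it. If $\sigma_u=\sigma_v=-1$, raising $\sigma_z$ can only shrink $C_u$, and $\sigma^{C_u}$ equals $+1$ on it. In both cases $\sigma^{C_u}$ can only decrease off $z$, so $g(\sigma^{C_u})$ does not increase. The same holds for $C_v$, and hence for the maximum and the minimum.

Let $z=u$; the case $z=v$ is symmetric. If $\sigma_v=1$, then $g^\sharp(\sigma^{u,+})\le g(\sigma)=g^\sharp(\sigma^{u,-})$. If $\sigma_v=-1$, then $g^\sharp(\sigma^{u,+})=g(\sigma)\le g^\sharp(\sigma^{u,-})$. ∎

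*Proof of Proposition 4.2.* Since $\sigma_u\sigma_v-\tau_u\tau_v=2(\mathbf 1_{\mathcal A_=}-\mathbf 1_{\mathcal A_\ne})$, every function $F$ satisfies
$$\tfrac12\operatorname{Cov}_\mu(\sigma_u\sigma_v,F)=\mathbb E[F;\mathcal A_=]-\mathbb E[F;\mathcal A_\ne].\tag{4.3}$$

Let $g_z=\Pi_zf$ and $W_z=f^\sharp-g_z^\sharp$, so that
$$\psi=(D_zf-W_z)+(g_z-g_z^\sharp).$$
Fix $(\tau,\xi)$. By Assertion 4.B, $g_z-g_z^\sharp$ is non-decreasing in $\sigma_z$, as is $f$. Conditioning on the other spins gives $\mu\big(D_zf\cdot(g_z-g_z^\sharp)\big)\ge0$. Multiply (2.2) by $2\psi$ and integrate to obtain
$$2\lambda\,\mathbb E[f\psi]\ \ge\ \sum_z\mathbb E\big[2D_zf\,(D_zf-W_z)\big].\tag{4.4}$$
Both integrands vanish off $\mathcal A_=$.

On the left, write $2f\psi=f^2-(f^\sharp)^2+\psi^2$. By Assertion 4.A and (4.3), the left-hand side equals
$$\tfrac\lambda2\operatorname{Cov}_\mu(\sigma_u\sigma_v,f^2)+\lambda\,\mathbb E[\psi^2].$$
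On the right, the integrand is $(D_zf)^2-W_z^2+(D_zf-W_z)^2$. Assertion 4.A gives $\mathbb E[W_z^2;\mathcal A_=]\le\mathbb E[(D_zf)^2;\mathcal A_\ne]$. Keeping the last square only for $z=u$, we find that the right-hand side is at least
$$\tfrac12\operatorname{Cov}_\mu(\sigma_u\sigma_v,\Gamma)+\mathbb E[(D_uf-W_u)^2].$$
Therefore
$$\tfrac12T_{uv}\ge\mathbb E[(D_uf-W_u)^2]-\lambda\,\mathbb E[\psi^2].$$

Consider the event that $\tau_u\ne\tau_v$ and that $\xi$ has no edge at $u$ or $v$. It is independent of $\sigma$ and has probability at least $\theta e^{-8\beta\Delta}\ge\theta^5$. On this event $C_u=\{u\}$ and $C_v=\{v\}$, so $g_u^\sharp=g_u$. It follows that
$$|D_uf-W_u|=|\psi|=\min\{\nabla_uf,\nabla_vf\}\,\mathbf 1\{\sigma_u=\sigma_v\}$$
there, which completes the proof. ∎

## 5. The gradient of the eigenfunction

We now bound $a_{uv}$ from below. By (2.1), some vertex $z_0$ satisfies $\mu((\nabla_{z_0}f)^2)\ge\lambda/n$. Let $\kappa=\theta^2(1-e^{-4\beta})/n$.

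**Lemma 5.1.** *If $u$ and $v$ are within distance $r$ of $z_0$ in $G$, then $a_{uv}\ge\theta\kappa^{2r+2}\lambda/n$.*

*Proof.* By (2.2), $(n-\lambda)f=\sum_y\Pi_yf$, and each summand is increasing. Hence $n\nabla_zf\ge\nabla_z\Pi_yf$ for all $y\ne z$.

Fix the spins off $\{y,z\}$. Let $f_{ij}$ be the value of $f$ at $(\sigma_z,\sigma_y)=(i,j)$, and let $p_i$ be the conditional probability that $\sigma_y=1$ when $\sigma_z=i$. Then
$$\nabla_z\Pi_yf=p_-(f_{++}-f_{-+})+(1-p_+)(f_{+-}-f_{--})+(p_+-p_-)(f_{++}-f_{--}).$$
All three terms are nonnegative. If $yz\in E$, then $p_+-p_-\ge p_+(1-p_-)(1-e^{-4\beta})$. Thus, for every $\sigma$,
$$\nabla_zf(\sigma)\ge\kappa\,\nabla_zf(\sigma^{\{y\}})\quad\text{for all }y,\qquad\nabla_zf(\sigma)\ge\kappa\,\nabla_yf(\sigma)\quad\text{if }yz\in E.$$
Following paths from $u$ and $v$ to $z_0$, we get
$$\min\{\nabla_uf,\nabla_vf\}(\sigma)\ge\kappa^{r+1}\max\{\nabla_{z_0}f(\sigma),\nabla_{z_0}f(\sigma^{\{v\}})\}.$$
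Square this, multiply by $\mu(\sigma)\ge\theta[\mu(\sigma)+\mu(\sigma^{\{v\}})]$, and sum over the configurations with $\sigma_u=\sigma_v$. ∎

## 6. The two wells

In this section and the next we assume (H1)–(H3) and write $m=m(\beta)$. All estimates hold for large $n$, uniformly in $\beta\ge\beta_1$, $t\in[0,\beta]$ and $e_*$.

A quantity is called *negligible* if it is at most $e^{-c\beta B}$ for some $c>0$. Since $B/\log n\to\infty$, it remains negligible when multiplied by $n^Ce^{C\beta}$. We write $\mathfrak h$ for the binary entropy function.

**Proposition 6.1.** *For each $\alpha>0$ there is $c>0$ such that*
$$\mu\big(|M|>(m+\alpha)n\big)\le e^{-c\beta n},\qquad\mu\big(|M|<(m-\alpha)n\big)\le e^{-c\beta B}.$$

**Proposition 6.2.**

1. *The gap $\lambda$ is negligible.*
2. *For each $\eta>0$, $\|f\|_\infty^2\le e^{\eta\beta n}$.*
3. *For each $\alpha>0$, $\mu\big(f^2;\,|M|<(m-\alpha)n\big)$ is negligible.*

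Let $X_s$ be the dynamics started from the all-plus configuration $\mathbf 1$, and let $Y_s$ be the stationary dynamics. We run them with the same clocks and uniform variables, so that $Y_s\le X_s$.

**Assertion 6.A.** *Given $\alpha>0$ and $\beta_2\ge\beta_1$, there are $s,c>0$ such that $P\big(M(X_s)>(m+\alpha)n\big)\le e^{-cn}$ for $\beta\in[\beta_1,\beta_2]$.*

*Proof.* The function $m_R$ is monotone in $\beta$, and $m$ is continuous. Applying (H1) on a finite grid, we find $R$ such that $m_R(G_n,\beta)\le m(\beta)+\alpha/4$ on $[\beta_1,\beta_2]$.

Let $\bar X_x$ be the spin at $x$ at time $s$ when we start from $\mathbf 1$ and update only the vertices within distance $R$ of $x$ in $G$. Then $X_s(x)\le\bar X_x$. These local chains have a bounded number of states and rates bounded below. For $s$ large, therefore, $E\bar X_x\le\langle\sigma_x\rangle_R^+ +\alpha/4$, except at the boundedly many $x$ whose ball contains $u_*$ or $v_*$.

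Split $V$ into a bounded number of classes, each consisting of vertices at mutual distance greater than $2R$. Within a class the variables $\bar X_x$ are independent. Hoeffding's inequality in each class gives the claim. ∎

*Proof of Proposition 6.1.* Choose $\beta_2\ge\beta_1$ with $m(\beta_2)>1-\alpha/4$. For $\beta\ge\beta_2$ the first event is empty. For $\beta\le\beta_2$ the first bound follows from Assertion 6.A, the inequality $Y_s\le X_s$ and spin-flip symmetry.

For the second bound we may take $t=0$, because $\mu_{\beta,t}\le e^{2\beta}\mu_{\beta,0}$.

Let $\beta\le\beta_2$. Apply (H2) on a finite grid. The monotonicity of $\phi_\beta$ and the continuity of $m$ give
$$\phi_\beta\big(\mathcal C<(m-\alpha/4)n\big)\le e^{-cB}$$
uniformly in $\beta$. In the Edwards–Sokal coupling, $|M|=|\mathcal C+Z|$, where $Z$ is symmetric given the edges. If $\mathcal C\ge(m-\alpha/4)n$ and $\mathcal C+Z<(m-\alpha)n$, then $\mathcal C-Z>(m+\alpha/2)n$. As $|\mathcal C-Z|$ has the law of $|M|$, the first bound controls this event.

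Let $\beta\ge\beta_2$, and consider the decreasing event $\mathcal D=\{\mathcal C<(1-\alpha/2)n\}$. Off $\mathcal D$ we have $|M|\ge(1-\alpha)n$. By (H2), $\phi_\beta(\mathcal D)\le\phi_{\beta_2}(\mathcal D)\le e^{-cB}$. The same bound holds for Bernoulli percolation with parameter $1-e^{-2\beta_2}$, which dominates $\phi_{\beta_2}$. Taking the union of $k$ independent copies gives the bound $e^{-ckB}$ at parameter $1-e^{-2k\beta_2}$.

Finally, $\phi_\beta$ dominates Bernoulli percolation with parameter $\tanh\beta\ge1-e^{-2(\beta-1)}$. Hence
$$\phi_\beta(\mathcal D)\le\exp\big\{-cB\max\big(1,\lfloor(\beta-1)/\beta_2\rfloor\big)\big\},$$
which is negligible. ∎

*Proof of Proposition 6.2.* (1) The test function $\operatorname{sgn}M$ gives $\lambda\le8n\,\mu(|M|\le2)$. Apply Proposition 6.1 with $\alpha=m(\beta_1)/2$.

(2) We have $\|f\|_\infty=f(\mathbf 1)$ and $\mu(\mathbf 1)\ge2^{-n}$. This settles the case $\beta\ge1/\eta$.

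For $\beta\le1/\eta$, fix a small $\alpha$ and take $s$ from Assertion 6.A. Let $A=\{f\ge f(\mathbf 1)/2\}$. The nonnegative variable $f(\mathbf 1)-f(X_s)$ has mean $(1-e^{-\lambda s})f(\mathbf 1)$. By (1), $X_s\in A$ with probability tending to one.

With probability at least $1/3$, we thus have $X_s\in A$, $M(X_s)\le(m+\alpha)n$ and $M(Y_s)\ge(m-\alpha)n$. Since $Y_s\le X_s$, the configuration $Y_s$ is then within Hamming distance $\alpha n$ of $A$. Therefore
$$\tfrac13\le e^{\mathfrak h(\alpha)n}\theta^{-\alpha n}\mu(A)\le4\,e^{\mathfrak h(\alpha)n}\theta^{-\alpha n}f(\mathbf 1)^{-2}.$$
Taking $\alpha$ small proves (2).

(3) We may assume $\alpha<m(\beta_1)$. Let $\alpha'=\alpha/4$, let $c$ be the constant of Proposition 6.1 for $\alpha'$, and set $h=c\beta B/2n$. Write $f_+=\max(f,0)$ and $\mathcal D=\{M<(m-\alpha)n\}$. By Proposition 6.1 and (2),
$$\begin{aligned}\mu(e^{hM})&\ge\tfrac14e^{h(m-\alpha')n},\\ \mu(f_+^2e^{hM})&\le e^{h(m+\alpha')n}+\|f\|_\infty^2e^{hn-c\beta n}\le2e^{h(m+\alpha')n},\\ \mu(e^{hM};\mathcal D)&\le e^{-h(m-\alpha')n}+e^{hn-c\beta B}\le2e^{-h(m-\alpha')n}.\end{aligned}$$
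The function $f_+^2$ is increasing and $\mathcal D$ is decreasing. The FKG inequality in the field $h$ yields
$$\mu(f_+^2e^{hM};\mathcal D)\le\frac{\mu(f_+^2e^{hM})\,\mu(e^{hM};\mathcal D)}{\mu(e^{hM})}\le16\,e^{-h(m-3\alpha')n}.$$
On $\{|M|<(m-\alpha)n\}$ we have $e^{hM}\ge e^{-h(m-\alpha)n}$. Since $f$ is odd, the quantity in (3) is at most $32\,e^{-h\alpha n/4}$, which is negligible. ∎

## 7. Monotonicity

**Proposition 7.1.** *The error $\mathbb E[\psi_{uv}^2]$ is negligible, uniformly in $u\ne v$.*

By Proposition 6.2, $\lambda\le e^{-c_0\beta B}$ for some $c_0>0$. Choose $\eta>0$ such that $(3+8\beta)\eta\le c_0\beta/2$ for all $\beta\ge\beta_1$. Let $\varepsilon<m(\beta_1)$ be given by (H3). In view of (4.2), the proposition follows from the next two assertions. The first adapts the canonical-path bound by the cut-width (cf. [BKMP]).

**Assertion 7.A.** *For every $x$, the quantity $\mathbb E\big[(f(\sigma)-f(\sigma^{C_x}))^2;\,|C_x|\le\varepsilon n\big]$ is negligible.*

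*Proof.* Fix, for each set of at most $\varepsilon n$ vertices, an ordering as in (H3). Let $z_1,\dots,z_k$ be the ordering of $C_x$. For $0\le j<k$, let $(\sigma^j,\tau^j)$ be obtained by flipping $z_1,\dots,z_j$ in both replicas. By the Cauchy–Schwarz inequality,
$$(f(\sigma)-f(\sigma^{C_x}))^2\le n\sum_{j<k}\big(\nabla_{z_{j+1}}f(\sigma^j)\big)^2 .$$

Let $Q_j$ be the set of edges of $\omega$ between the flipped vertices and the rest of $C_x$, and let $\omega^j=\omega\setminus Q_j$. Then $Q_j\subset U\cup\{e_*\}$ for some $U\in\mathfrak U$. Thus $|Q_j|\le2\eta B$, and $Q_j$ takes at most $e^{3\eta B}$ values.

The pair $(\sigma^j,\tau^j)$ is constant on the clusters of $\omega^j$, and the types are unchanged. By (4.1),
$$\mathbb P(\sigma,\tau,\omega)\le e^{8\beta\eta B}\,\mathbb P(\sigma^j,\tau^j,\omega^j).$$
The data $(\sigma^j,\tau^j,\omega^j,Q_j,z_{j+1})$ determine, in turn, $\omega$, $C_x$, $j$ and $(\sigma,\tau)$. The expectation is therefore at most
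$$n\,e^{(3+8\beta)\eta B}\sum_z\mu\big((\nabla_zf)^2\big)\le n\,\theta^{-2}e^{c_0\beta B/2}\lambda,$$
which is negligible. ∎

**Assertion 7.B.** *Let $\mathcal L=\mathcal A\cap\{|C_u|>\varepsilon n,\ |C_v|>\varepsilon n\}$. Then $\mathbb E[\psi^2;\mathcal L]$ is negligible.*

*Proof.* The event $\mathcal L$ is invariant under the flip of $C_u$. By (4.2), $\mathbb E[\psi^2;\mathcal L]\le4\,\mathbb E[f^2;\mathcal L]$.

Suppose that $\mathcal L$ occurs and that $|M(\sigma)|,|M(\tau)|\ge(m-\varepsilon)n$. Let $\varsigma=\operatorname{sgn}(M(\sigma)M(\tau))$. One of the two clusters has type $-\varsigma$, so $\varsigma\tau=-\sigma$ on it. Flipping it changes $M(\sigma)$ and $\varsigma M(\tau)$ by opposite amounts, of size greater than $2\varepsilon n$. These two numbers have the same sign. After the flip, one of them therefore exceeds $(m+\varepsilon)n$ in absolute value.

The flips of $C_u$ and $C_v$ both preserve the law (4.1). By Proposition 6.1, the situation just described has probability at most $4e^{-c\beta n}$. Since $\sigma$ and $\tau$ are independent,
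$$\mathbb E[f^2;\mathcal L]\le\mu\big(f^2;|M|<(m-\varepsilon)n\big)+\mu\big(|M|<(m-\varepsilon)n\big)+4\|f\|_\infty^2e^{-c\beta n}.$$
Each term is negligible by Propositions 6.1 and 6.2. ∎

*Proof of Theorem 3.1.* Sum Proposition 4.2 over $E$, and apply Lemma 5.1 with $r=1$ to one edge at $z_0$. Together with Proposition 7.1, this gives
$$\frac1{2\lambda}\sum_{uv\in E}T_{uv}\ \ge\ \frac{\theta^6\kappa^4}n-\Delta n\,e^{-c\beta B}.$$
The first term is at least $n^{-C}e^{-C\beta}$. For large $n$, the right-hand side is thus positive for every $\beta\ge\beta_1$. By Lemma 4.1, the continuous function $\lambda(\cdot,0)$ has a negative upper right derivative at every point of $[\beta_1,\infty)$. This proves (1).

For (2), apply Lemma 5.1 with $r=\operatorname{diam}(G_n)$:
$$\frac{T_{u_*v_*}}{2\lambda}\ \ge\ e^{-C\beta r\log n}-e^{-c\beta B}\ >\ 0 .$$
Lemma 4.1 again concludes the proof. ∎

## 8. Lattices and expanders

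**8.1. Proof of Theorem 3.2.** Take $n=L^d$ and $B=L^{d-1}$. The condition on the diameter holds for $d\ge3$.

*(H1).* The limit $m$ is the spontaneous magnetization of $\mathbb Z^d$. It tends to $1$ by Peierls' argument. By [Bo2, Theorem 2.1], for $\beta>\beta_c$ it is continuous and equals the percolation probability $\vartheta(\beta)$ of the free random-cluster measure.

*(H2).* We use the following known estimate. For $\beta>\beta_c$ and $\alpha>0$, under the free random-cluster measure on $\{1,\dots,L\}^d$, the event $\{\mathcal C<(\vartheta(\beta)-\alpha)L^d\}$ has probability at most $e^{-cL^{d-1}}$ for large $L$.

For $d\ge3$, Pisztora [Pi] proved this above the slab threshold, and Bodineau [Bo1] showed that this threshold is $\beta_c$. For $d=2$, Couronné and Messikh [CM] proved it under exponential decay of the dual connectivities, which holds for $\beta>\beta_c$ by [ABF]. The estimate passes to the torus, whose random-cluster measure dominates that of the box.

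*(H3).* Split $\{1,\dots,L\}$ into $k\ge2$ intervals with lengths between $L/2k$ and $2L/k$. Given $S$ with $|S|\le\varepsilon n$, choose for each direction and each interval a coordinate hyperplane containing at most $2k\varepsilon B$ points of $S$. Let $\Sigma$ be the union of these $dk$ hyperplanes. The components of its complement are boxes with sides at most $4L/k$.

List first the points of $S\cap\Sigma$. Then list the other points of $S$ box by box, in lexicographic order within each box. An edge between an initial segment and the rest of $S$ either touches $S\cap\Sigma$ or crosses the lexicographic front of the current box. That front cuts each coordinate line at most once. These two kinds of edges form a set of size at most
$$\big(4d^2k^2\varepsilon+d(4/k)^{d-1}\big)B .$$
If $2k\varepsilon\le1/2$, the number of sets obtained in this way is at most $L^{dk}(n+1)\,e^{dkB\,\mathfrak h(2k\varepsilon)}$. Taking $k$ large and then $\varepsilon$ small gives (H3). ∎

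**8.2. Proof of Theorem 3.3.** Take $B=n$. The diameter is $O(\log n)$. For (H3), associate with each $S$ the set of edges that touch it. For large $n$, Peierls' argument gives
$$1-\langle\sigma_x\rangle^+_R\le2\sum_{j\ge1}(e\Delta)^je^{-2\beta\gamma j}.$$
Thus $m\to1$, and (H1) holds. It remains to prove (H2).

Denote by $\langle\cdot\rangle_{\beta,h}$ the Ising measure on $G$ tilted by $e^{hM}$. The next assertion is a standard consequence of the Lee–Yang theorem.

**Assertion 8.A.** *For $h>0$, $\ \langle\sigma_x\rangle_{\beta,h}\ge\langle\sigma_x\rangle_R^+-4e^{-2hR}$.*

*Proof.* By [LY], the polynomial $P(\zeta)=\sum_\sigma\mu_{\beta,0}(\sigma)\prod_{y:\sigma_y=-1}\zeta_y$ has no zero in the open unit polydisc. Write $P=P_0+\zeta_xP_1$, with $P_0,P_1$ independent of $\zeta_x$. Then $\varrho=\zeta_xP_1/P_0$ is analytic there and bounded by $1$.

The Taylor series of $\log P$ contains only monomials with connected support, and $\varrho/(1+\varrho)=\zeta_x\partial_{\zeta_x}\log P$. Compare two specializations: all variables equal to $\zeta$, or those within distance $R$ of $x$ equal to $\zeta$ and the others equal to $0$. The two resulting functions $\varrho$ agree to order $R$ at the origin. By the Schwarz lemma, they differ by at most $2|\zeta|^R$.

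At $\zeta=e^{-2h}$, the ratio $(1-\varrho)/(1+\varrho)$ is the magnetization at $x$ in the field $h$. The second specialization imposes the plus boundary condition, so its magnetization is at least $\langle\sigma_x\rangle_R^+$. ∎

Fix $\beta>\beta_c$ and a small $\alpha$, and let $\delta=\alpha/4$. Choose $\beta_c<\beta_0<\beta'<\beta$ with $m(\beta_0)\ge m(\beta)-\delta$. Let $N_K$ be the number of vertices in clusters of size at least $K$, and let
$$\mathcal D=\{N_K<(m(\beta_0)-\delta)n\}.$$

**Assertion 8.B.** *For every $K\ge2$ there is $c>0$ such that $\phi_{\beta'}(\mathcal D)\le e^{-cn}$ for large $n$.*

*Proof.* We use the differential inequality of Grimmett and Piza [GP]. Let $\phi_{b,h}(\omega)\propto\phi_b(\omega)\prod_C\cosh(h|C|)$, where the product runs over the clusters. This measure is a marginal of the random-cluster measure with a ghost vertex. It is thus positively associated and increasing in $b$, and
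$$\langle\sigma_x\rangle_{b,h}=\phi_{b,h}\big(\tanh(h|C_x|)\big).$$
Fix $0<h\le\delta/4K$. By Assertion 8.A, $\phi_{b,h}(N_K)\ge(m(\beta_0)-\delta/2)n$ for all $b\ge\beta_0$ and large $n$.

Let $\rho(\omega)$ be the least number of edges that must be closed to reach $\mathcal D$. Closing one edge lowers $N_K$ by at most $2K$, so $\phi_{b,h}(\rho)\ge\delta n/4K$. The function $|\omega|-\rho(\omega)$ is increasing, whence
$$\operatorname{Cov}(|\omega|,\mathbf 1_{\mathcal D})\le\operatorname{Cov}(\rho,\mathbf 1_{\mathcal D})=-\phi_{b,h}(\rho)\,\phi_{b,h}(\mathcal D).$$
Since $\partial_b\log(e^{2b}-1)\ge2$, it follows that $\partial_b\log\phi_{b,h}(\mathcal D)\le-\delta n/2K$. Consequently
$$\phi_{\beta'}(\mathcal D)\le e^{hn}\phi_{\beta',h}(\mathcal D)\le\exp\big\{hn-(\beta'-\beta_0)\delta n/2K\big\}.$$
Choose $h$ small. ∎

We join the large clusters by sprinkling, as in [ABS]. Let $p'<p$ be the edge parameters of $\beta'$ and $\beta$. Given the states of any set of other edges, the probability $\pi$ that an edge is open lies in $[p/2,p]$. By the FKG inequality,
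$$\partial_p\pi\ge\frac{\pi(1-\pi)}{p(1-p)}\ge\frac12 .$$
Revealing the edges one at a time, we see that $\phi_\beta$ dominates the union of a sample of $\phi_{\beta'}$ and an independent Bernoulli percolation with parameter $(p-p')/2$.

Fix a sample of $\phi_{\beta'}$ outside $\mathcal D$, and suppose that the union satisfies $\mathcal C<N_K-2\delta n$, where $N_K$ refers to the sample. The clusters of the sample of size at least $K$ can then be split into two groups, each covering at least $\delta n$ vertices, which the union does not connect.

By expansion and Menger's theorem, two such groups are joined by at least $\gamma\delta n$ edge-disjoint paths. At least half of these have length at most $\Delta/\gamma\delta$. The probability that the sprinkling opens none of them is at most $e^{-c_1n}$, where $c_1>0$ does not depend on $K$. There are at most $2^{n/K}$ ways to form the groups. Taking $K$ large and using Assertion 8.B, we obtain
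$$\phi_\beta\big(\mathcal C<(m(\beta)-\alpha)n\big)\le e^{-cn},$$
which is (H2).

Finally, random $k$-regular graphs are expanders with probability tending to one, and they converge locally to the $k$-regular tree. On that tree,
$$m(\beta)=\tanh\frac{kx}{k-1},$$
where $x$ is the largest solution of $x=(k-1)\operatorname{artanh}(\tanh\beta\,\tanh x)$. The right-hand side of this equation is bounded and strictly concave for $x>0$. Hence the solution is positive exactly when $(k-1)\tanh\beta>1$, and it is continuous in $\beta$ in that range. ∎

## References

[ABF] M. Aizenman, D. Barsky, R. Fernández, The phase transition in a general class of Ising-type models is sharp, *J. Stat. Phys.* 47 (1987).

[ABS] N. Alon, I. Benjamini, A. Stacey, Percolation on finite graphs and isoperimetric inequalities, *Ann. Probab.* 32 (2004).

[BKMP] N. Berger, C. Kenyon, E. Mossel, Y. Peres, Glauber dynamics on trees and hyperbolic graphs, *Probab. Theory Related Fields* 131 (2005).

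[Bo1] T. Bodineau, Slab percolation for the Ising model, *Probab. Theory Related Fields* 132 (2005).

[Bo2] T. Bodineau, Translation invariant Gibbs states for the Ising model, *Probab. Theory Related Fields* 135 (2006).

[CGMS] F. Cesi, G. Guadagni, F. Martinelli, R. Schonmann, On the two-dimensional stochastic Ising model in the phase coexistence region near the critical point, *J. Stat. Phys.* 85 (1996).

[CM] O. Couronné, R. J. Messikh, Surface order large deviations for 2D FK-percolation and Potts models, *Stochastic Process. Appl.* 113 (2004).

[CMR] L. Chayes, J. Machta, O. Redner, Graphical representations for Ising systems in external fields, *J. Stat. Phys.* 93 (1998).

[EHL] D. van Engelenburg, L. Heeney, M. Lis, Double cluster swapping for spin models: Pfaffian relations and sharpness, arXiv:2609.01362.

[GaS] A. Galanis, D. Štefankovič, Low-temperature sampling via equilibrium disagreements, arXiv:2611.08416.

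[Gi] J. Ginibre, General formulation of Griffiths' inequalities, *Comm. Math. Phys.* 16 (1970).

[GP] G. Grimmett, M. Piza, Decay of correlations in subcritical Potts and random-cluster models, *Comm. Math. Phys.* 189 (1997).

[Gr] G. Grimmett, *The Random-Cluster Model*, Springer, 2006.

[GS] R. Gheissari, A. Sinclair, Low-temperature Ising dynamics with random initializations, *Ann. Appl. Probab.* 33 (2023).

[Ka] V. Kargin, Relaxation time is monotone in temperature in the mean-field Ising model, arXiv:1103.0327.

[LP] D. Levin, Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., Amer. Math. Soc., 2017.

[LY] T. D. Lee, C. N. Yang, Statistical theory of equations of state and phase transitions II, *Phys. Rev.* 87 (1952).

[Na] Ş. Nacu, Glauber dynamics on the cycle is monotone, *Probab. Theory Related Fields* 127 (2003); numbering as in arXiv:math/0305056.

[Pi] Á. Pisztora, Surface order large deviations for Ising, Potts and percolation models, *Probab. Theory Related Fields* 104 (1996).

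[Sh] T. Shirai, A remark on monotonicity for the Glauber dynamics on finite graphs, *Proc. Japan Acad. Ser. A* 86 (2010).
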